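\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Self-adjoint realisations of the Dirac-Coulomb Hamiltonian\\ for arbitrary charge distributions}
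\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the self-adjoint extensions of the three-dimensional Dirac operator whose electrostatic potential is generated by an arbitrary signed Radon measure. No symmetry, regularity, or bound on the charge is assumed. The deficiency indices are given by an explicit formula which involves only the charge in the balls centred at the atoms of the measure, and which also holds at the threshold weights $\sqrt{k^2-1/4}$. In particular, we obtain a necessary and sufficient condition for essential self-adjointness. The extensions are described by boundary conditions at the heavy atoms. At every atom of non-integer weight we find the short-distance asymptotics that replace the power laws of the point nucleus, and we prove that at integer weights the enclosed charge does not determine them. For finite measures we also derive the resolvent formula and an estimate on the spectral gap.

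\medskip\noindent\textbf{Mathematics Subject Classification.} 47B25; 81Q10; 35Q41; 34E10.

\noindent\textbf{Keywords.} Dirac-Coulomb operator, general charge distribution, deficiency indices, self-adjoint extensions, asymptotic integration.
\end{abstract}

\section{Introduction}

In natural units, a free relativistic electron is governed by the operator
\[
H_0=-\ii\,\bm\alpha\cdot\bm\nabla+\beta\qquad\text{on }L^2(\R^3,\C^4),
\]
where $\bm\alpha=(\alpha_1,\alpha_2,\alpha_3)$ and $\beta$ are the Dirac matrices. It is self-adjoint on $H^1(\R^3,\C^4)$, with spectrum $\R\setminus(-1,1)$ \cite{Th}. We describe the external charges by a signed Radon measure $\mu$ on $\R^3$, of locally finite total variation, and consider
\begin{equation}\label{eq:H}
H=H_0+V,\qquad \cD(H)=C_0^\infty(\R^3,\C^4),\qquad -\Delta V=4\pi\mu,
\end{equation}
with $V\in L^1_{\rm loc}$ real. For a finite measure the standard choice is $V=V_\mu:=\mu*|x|^{-1}$. In general, on each open ball $V$ differs by a harmonic function from the potential of the charge in that ball. Thus $V\in L^2_{\rm loc}$, and $H$ is well defined and symmetric. Let
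\[
\nu_a:=\mu(\{a\}),\qquad Q_a(r):=\mu(\{y:|y-a|\leqslant r\}).
\]

The self-adjointness problem for \eqref{eq:H} is well understood for a single point nucleus, whereas for a general measure attention has centred on one particular extension. The facts closest to our subject are the following.

\begin{thm}[Known results]\label{thm:known}~
\begin{itemize}
\item[(i)] \emph{(\cite[Theorem 6.9]{We}.)} If $V=\nu/|x|$, both deficiency indices of $H$ equal $2n(n+1)$, where $n$ is the number of integers $k\geqslant1$ with $k^2-\frac14<\nu^2$.
\item[(ii)] \emph{(Gallone and Michelangeli \cite{GM}.)} Let $V=\nu/|x|$, $\frac{\sqrt3}{2}<|\nu|<1$, and $B=\sqrt{1-\nu^2}$. In each of the four partial waves of angular momentum $\frac12$, the radial spinors in the domain of the adjoint satisfy
\begin{equation}\label{eq:GM}
g(r)=g_0r^{-B}+g_1r^{B}+o(r^{1/2})\qquad\text{as }r\downarrow0 .
\end{equation}
The self-adjoint extensions in that partial wave are obtained by fixing the ratio of the upper components of $g_1$ and $g_0$. The ratio determines the invertibility of the extension, its inverse, and a lower bound on its spectral gap.
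\item[(iii)] \emph{(Esteban, Lewin, and S\'er\'e \cite[Theorem 1]{ELS}.)} If $\mu$ is finite, $V=V_\mu$, and $|\nu_a|<1$ for all $a$, then $H$ has exactly one self-adjoint extension $H_D$ with domain in $H^{1/2}(\R^3,\C^4)$.
\end{itemize}
\end{thm}

The extensions for a point nucleus had earlier been classified by von Neumann's method \cite{VGT,Ho}. After \cite{GM}, their eigenvalues were computed in \cite{GM2}. Cassano and Pizzichillo \cite{CP1,CP2} described all extensions, at all couplings, for a family of spherically symmetric matrix potentials homogeneous of degree $-1$, and Derezi\'nski and Ruba \cite{DR} treated complex couplings and all dimensions. These classifications rest on separation of variables.

Xia \cite{Xia} studied potentials containing one singularity $v(|x|)/|x|$ of arbitrary strength, where $v$ has a limit $\nu$ at zero. For one singularity the count in Theorem \ref{thm:known}(i) is known to be stable away from the \emph{thresholds} $|\nu|=\sqrt{k^2-1/4}$, while at a threshold the value of $\nu$ does not decide the indices; see \cite[Section 2]{Ga}. Finitely many centres were considered in \cite{Ne,Kl,Ka}, and the additivity of deficiency indices over separated singularities is a general principle \cite{GMNT}. For a general measure, however, the singularities of $V$ are not separated. They may be dense, and $|x-a|V(x)$ may be unbounded in every neighbourhood of an atom $a$. Moreover, as noted in \cite{ELS}, the charge surrounding an atom affects the operator domain.

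In this work we carry out the classification for every $\mu$. For $a\in\R^3$, let $k_a$ be the number of integers $k\geqslant 1$ for which
\begin{equation}\label{eq:I}
I_{a,k}:=\int_0^1\exp\Big(2\int_r^1\sqrt{\big(k^2-Q_a(s)^2\big)_+}\;\frac{\ud s}{s}\Big)\,\ud r<+\infty .
\end{equation}
Since $Q_a(s)\to\nu_a$ as $s\downarrow0$, the integral is finite if $\nu_a^2>k^2-\frac14$ and infinite if $\nu_a^2<k^2-\frac14$. We call $a$ \emph{heavy} if $k_a\geqslant1$, and a \emph{threshold atom} if $\nu_a^2=k^2-\frac14$ for some integer $k\geqslant1$.

\begin{thm}[Classification for an arbitrary charge distribution -- informal version]~
\begin{itemize}
\item[(i)] The deficiency indices of $H$ are
\begin{equation}\label{eq:index}
n_+(H)=n_-(H)=\sum_{a\in\R^3}2k_a(k_a+1).
\end{equation}
In particular, $H$ is essentially self-adjoint if and only if $|\nu_a|\leqslant\frac{\sqrt3}2$ for every $a$, and $I_{a,1}=+\infty$ whenever $|\nu_a|=\frac{\sqrt3}2$.
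\item[(ii)] Each $g\in\cD(H^*)$ has $4k_a(k_a+1)$ boundary values at each heavy atom $a$. The self-adjoint extensions are given by the Lagrangian conditions on these values.
\item[(iii)] If $\nu_a\notin\Z$, the boundary values are the coefficients of an expansion analogous to \eqref{eq:GM}, in which the role of $r^{\pm B}$ is played by local solutions with the asymptotics
\[
\exp\Big(\mp\int_r^{\rho_a}\sqrt{k^2-Q_a(s)^2}\;\frac{\ud s}s\Big),\qquad 1\leqslant k\leqslant k_a,
\]
where $\rho_a$ is a small radius. If $\nu_a\in\Z\setminus\{0\}$, the behaviour at $a$ is not determined by $Q_a$.
\item[(iv)] The results of \cite{GM} on the distinguished extension, the resolvents, and the spectral gap extend to all measures of Theorem \ref{thm:known}(iii). With an arbitrary reference extension, the last two hold for all finite measures.
\end{itemize}
\end{thm}

Formula \eqref{eq:index} is a Newton theorem for deficiency indices: the contribution of an atom does not change if $\mu$ is replaced by its spherical average around that atom. The reason is that the non-radial part of $|x-a|V(x)$, although possibly unbounded, is summable over the scales $|x-a|\approx e^{-j}$ as an operator from $H^1$ to $L^2$, while $Q_a$ has bounded variation. These correspond to the two hypotheses of Levinson's theorem on asymptotic integration \cite[Chapter 3]{CL}. We adapt his argument to the present partial differential equation, using weighted spaces on a cylinder as in \cite{AN,Ko,KM}.

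The precise statements are in Section \ref{sec:main}, where the classification is deduced from two local propositions. These are proved in Sections \ref{sec:cyl}--\ref{sec:adj}. Section \ref{sec:res} deals with resolvents and Section \ref{sec:sharp} with the optimality of the asymptotics.

\medskip\noindent\textbf{Notation.} Scalar products are linear in the second entry. $\widetilde H$ is the differential expression $H_0+V$, so that $H^*$ acts as $\widetilde H$ on $\{g\in L^2:\widetilde Hg\in L^2\}$. The boundary form is $\omega(g,h):=\langle H^*g,h\rangle-\langle g,H^*h\rangle$. We fix a real $\chi\in C_0^\infty(\R^3)$ equal to $1$ on the unit ball and set $\chi_R(x):=\chi(x/R)$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants.

\section{Boundary values and main results}\label{sec:main}

On $\fh:=L^2(\mathbb S^2,\C^4)$, with variable $\Omega$, let
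\[
\Lambda:=1+2\bm S\cdot\bm L,\qquad J:=-\ii\,\bm\alpha\cdot\Omega,\qquad[\xi,\eta]:=\langle\xi,J\eta\rangle_\fh,
\]
where $\bm S$ is the spin and $\bm L$ the orbital angular momentum. We use the following standard facts \cite[Section 4.6]{Th}. One has $J^*=-J$, $J^2=-1$, $J\Lambda=-\Lambda J$, and $\bm L^2=\Lambda^2-\Lambda$. The eigenvalues of $\Lambda$ are $\pm k$, $k=1,2,\dots$, each of multiplicity $4k$. On the \emph{profile}
\[
g^{(a)}(r):=r\,g(a+r\,\cdot\,)\in\fh
\]
of a spinor $g$ at a point $a$, the operator $-\ii\bm\alpha\cdot\bm\nabla$ acts as $J(\partial_r-\Lambda/r)$.

Let $\fh_k:=\ker(\Lambda^2-k^2)$. For $q\in\R$ set
\[
A(q):=\Lambda+qJ,\qquad\gamma_k(q):=\sqrt{k^2-q^2}\in[0,+\infty)\cup\ii(0,+\infty).
\]
The space $\fh_k$ is the orthogonal sum of $4k$ planes with bases $(c,Jc)$, $\Lambda c=kc$. On each of them
\begin{equation}\label{eq:block}
A(q)=\begin{pmatrix}k&-q\\ q&-k\end{pmatrix},\qquad A(q)^2=\gamma_k(q)^2 .
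\end{equation}
If $0<|\nu_a|\neq k$, then $\fh_k$ is the direct sum of the eigenspaces of $A(\nu_a)$ with eigenvalues $\pm\gamma_k(\nu_a)$, namely
\[
\fh_{a,k}^\pm:=\{(k\pm\gamma_k(\nu_a))c+\nu_aJc\;:\;\Lambda c=kc\}.
\]

The set $\cF:=\{a:|\nu_a|\geqslant\frac12\}$ is locally finite and contains the set $\cA$ of heavy atoms. The \emph{boundary space} at $a$ is
\[
\fb_a:=\fh_1\oplus\dots\oplus\fh_{k_a},\qquad\dim\fb_a=4k_a(k_a+1).
\]
The form $[\cdot,\cdot]$ is non-degenerate on it. Our first ingredient is a family of local solutions labelled by $\fb_a$.

\begin{prop}\label{prop:hom}
Let $a\in\cF$. There are a radius $0<\rho_a<\frac12\operatorname{dist}(a,\cF\setminus\{a\})$ and linear maps $\Phi_a(r):\fb_a\to\fh$, $0<r<\rho_a$, with the following properties.
\begin{itemize}
\item[(i)] For each $\xi\in\fb_a$, $\Phi_a(\cdot)\xi$ is the profile of a square-integrable $H^1_{\rm loc}$-solution of $\widetilde Hg=0$ in $0<|x-a|<\rho_a$.
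\item[(ii)] $[\Phi_a(r)\xi,\Phi_a(r)\eta]=[\xi,\eta]$.
\item[(iii)] If $\nu_a\notin\Z$, $k\leqslant k_a$, and $\xi\in\fh^\pm_{a,k}$, then as $r\downarrow0$
\begin{equation}\label{eq:w}
\Phi_a(r)\xi=w_{a,k}(r)^{\pm1}\big(\xi+o(1)\big),\qquad w_{a,k}(r):=\exp\Big(-\int_r^{\rho_a}\gamma_k(Q_a(s))\frac{\ud s}{s}\Big).
\end{equation}
Here $|w_{a,k}|=1$ if $k<|\nu_a|$, and $0<w_{a,k}(r)=r^{\gamma_k(\nu_a)+o(1)}$ if $k>|\nu_a|$.
\end{itemize}
\end{prop}

We denote by $\Psi_a\xi$ the solution in (i) multiplied by a fixed smooth cut-off, equal to $1$ near $a$ and supported in $|x-a|<\rho_a$. The second ingredient is that these solutions account for the whole singular behaviour in $\cD(H^*)$. To measure the remainder, set
\[
\se_a(r):=\begin{cases}r^{1/2}&\text{if $a$ is not a threshold atom},\\
w_{a,m}(r)&\text{if }\nu_a^2=m^2-\frac14\text{ and }k_a=m,\\
r^{1/4}&\text{if }\nu_a^2=m^2-\frac14\text{ and }k_a=m-1.\end{cases}
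\]

\begin{prop}\label{prop:adj}
One has $\cD(H^*)\subset H^1_{\rm loc}(\R^3\setminus\cF)$ and $\Psi_a\fb_a\subset\cD(H^*)$. For every $g\in\cD(H^*)$ and $a\in\cF$ there is a unique $\Gamma_ag\in\fb_a$ such that, in the norm of $\fh$,
\begin{equation}\label{eq:exp}
g^{(a)}(r)=\Phi_a(r)\Gamma_ag+o(\se_a(r))\qquad\text{as }r\downarrow0 .
\end{equation}
Moreover, for $g,h\in\cD(H^*)$,
\begin{equation}\label{eq:wr}
\lim_{r\downarrow0}\,[g^{(a)}(r),h^{(a)}(r)]=[\Gamma_ag,\Gamma_ah].
\end{equation}
\end{prop}

Let $\Gamma g:=(\Gamma_ag)_{a\in\cA}$ and $\fb:=\Gamma\cD(H^*)$. Since $\Gamma_b\Psi_a\xi=\delta_{ab}\xi$, the space $\fb$ contains all finitely supported families. Thus $\fb=\bigoplus_a\fb_a$ when $\cA$ is finite, as is the case for every finite measure. A subspace is called \emph{Lagrangian} if it equals its own $[\cdot,\cdot]$-orthogonal complement.

\begin{thm}[Classification -- structural version]\label{thm:struct}
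Let $H$ be given by \eqref{eq:H}.
\begin{itemize}
\item[(i)] One has $\cD(\overline H)=\ker\Gamma$ and, for $g,h\in\cD(H^*)$,
\begin{equation}\label{eq:green}
\omega(g,h)=[\Gamma g,\Gamma h]:=\lim_{R\to\infty}\sum_{a\in\cA}\chi_R(a)\,[\Gamma_ag,\Gamma_ah].
\end{equation}
\item[(ii)] The deficiency indices of $H$ are given by \eqref{eq:index}.
\item[(iii)] The self-adjoint extensions of $H$ correspond bijectively to the Lagrangian subspaces $\fm\subset\fb$, through $H_\fm:=H^*\upharpoonright\{g:\Gamma g\in\fm\}$. If $\cA$ is finite, then
\[
\cD(H_\fm)=\cD(\overline H)\dotplus\Big\{\sum_a\Psi_a\xi_a:\xi\in\fm\Big\},
\]
and the Lagrangian conditions are $(1-\ii J)\Gamma g=U(1+\ii J)\Gamma g$, where $U$ runs over the unitary maps from $\fb\cap\ker(\ii J-1)$ onto $\fb\cap\ker(\ii J+1)$.
\item[(iv)] For any $\cA$ and any Lagrangian subspaces $\fm_a\subset\fb_a$, the conditions $\Gamma_ag\in\fm_a$, $a\in\cA$, define a self-adjoint extension. These are exactly the self-adjoint extensions whose domain is stable under multiplication by $C_0^\infty(\R^3)$.
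\end{itemize}
\end{thm}

\begin{thm}[Classification -- asymptotic form of the boundary values]\label{thm:bc}
Let $a\in\cA$ with $\nu_a\notin\Z$, let $g\in\cD(H^*)$, and write $\Gamma_ag=\sum_{k\leqslant k_a}(\xi_k^++\xi_k^-)$ with $\xi_k^\pm\in\fh^\pm_{a,k}$. These components are determined by the following relations as $r\downarrow0$.
\begin{itemize}
\item[(i)] If $|\nu_a|>k_a$, then $g^{(a)}=\sum_{k\leqslant k_a}(w_{a,k}\,\xi^+_k+w_{a,k}^{-1}\,\xi_k^-)+o(1)$.
\item[(ii)] If $|\nu_a|<k_a=:m$, then
\begin{align*}
w_{a,m}\,g^{(a)}&=\xi_m^-+o(1),\\
g^{(a)}-\Phi_a\xi_m^-&=\textstyle\sum_{k<m}(w_{a,k}\,\xi^+_k+w_{a,k}^{-1}\,\xi_k^-)+o(1),\\
g^{(a)}-\Phi_a\big(\xi_m^-+\textstyle\sum_{k<m}(\xi_k^++\xi_k^-)\big)&=w_{a,m}\,(\xi_m^++o(1)).
\end{align*}
\end{itemize}
\end{thm}

For finite measures the classification can be put in the Kre\u{\i}n-Vi\v{s}ik-Birman form used in \cite{GM}, as a constraint between a regular and a singular part. Fix a Lagrangian subspace $\fm_0\subset\fb$, a complement $\fc$ of $\fm_0$ in $\fb$, and a real $\lambda$ in the resolvent set of $H_{\fm_0}$. Each $g\in\cD(H^*)$ splits uniquely as
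\[
g=g_{\rm reg}+g_{\rm sing},\qquad g_{\rm reg}:=(H_{\fm_0}-\lambda)^{-1}(H^*-\lambda)g,\qquad g_{\rm sing}\in\ker(H^*-\lambda).
\]
Let $g_0$ be the component of $\Gamma g$ in $\fc$ along $\fm_0$, and let $g_1:=\Gamma g_{\rm reg}\in\fm_0$. We write $P_\fs$ for the orthogonal projection onto a subspace $\fs\subset\fb$.

\begin{thm}[Distinguished extension, resolvents, and spectral gap]\label{thm:res}
Let $\mu$ be finite and $V=V_\mu$.
\begin{itemize}
\item[(i)] Every self-adjoint extension of $H$ has essential spectrum $\R\setminus(-1,1)$. In particular, a point $\lambda$ as above exists.
\item[(ii)] The self-adjoint extensions $H^\Theta$ correspond bijectively to the Hermitian operators $\Theta$ on subspaces $\fs\subset\fc$, through the condition
\begin{equation}\label{eq:KVB}
g_0\in\fs,\qquad -P_\fs Jg_1=\Theta g_0 .
\end{equation}
\item[(iii)] The map $g\mapsto g_0$ is a bijection from $\ker(H^*-\lambda)$ onto $\fc$; let $E$ be its inverse. Then $\lambda\notin\sigma(H^\Theta)$ if and only if $\Theta$ is invertible, and in this case
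\begin{gather*}
(H^\Theta-\lambda)^{-1}=(H_{\fm_0}-\lambda)^{-1}+E\,\Theta^{-1}P_\fs E^*,\\
\operatorname{dist}(\lambda,\sigma(H^\Theta))\geqslant\big(\|(H_{\fm_0}-\lambda)^{-1}\|+\|E\,\Theta^{-1}P_\fs E^*\|\big)^{-1}.
\end{gather*}
\item[(iv)] If $|\nu_a|<1$ for all $a$, then $H_D=H_{\fm_0}$ with $\fm_0=\bigoplus_{a\in\cA}\fh^+_{a,1}$. With this $\fm_0$ and $\fc=\bigoplus_{a\in\cA}\fh^-_{a,1}$,
\[
g_0=\Big(\lim_{r\downarrow0}w_{a,1}(r)\,g_{\rm sing}^{(a)}(r)\Big)_{a\in\cA},\qquad
g_1=\Big(\lim_{r\downarrow0}w_{a,1}(r)^{-1}g_{\rm reg}^{(a)}(r)\Big)_{a\in\cA}.
\]
\end{itemize}
\end{thm}

Our last theorem says when the pure powers of \eqref{eq:GM} survive, and shows that integer weights must be excluded from Theorem \ref{thm:bc}.

\begin{thm}[Optimality of the asymptotics]\label{thm:sharp}
In \emph{(i)} and \emph{(ii)}, let $a\in\cA$ not be a threshold atom, and let $\mu'$ be the restriction of $\mu$ to a punctured ball around $a$ of radius at most $1$.
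\begin{itemize}
\item[(i)] If $\int|y-a|^{-1}\ud|\mu'|(y)<\infty$, then each $g\in\cD(H^*)$ satisfies $g^{(a)}(r)=r^{A(\nu_a)}\xi+o(r^{1/2})$ for some $\xi\in\fb_a$.
\item[(ii)] Let $B:=\gamma_{k_a}(\nu_a)\in(0,\frac12)$. If
\begin{equation}\label{eq:moment}
\int|y-a|^{-2B}\,\ud|\mu'|(y)<\infty,
\end{equation}
then each $g\in\cD(H^*)$ satisfies $g^{(a)}(r)=r^{A(\nu_a)}\xi+o(r^{B})$ for some $\xi\in\fb_a$. If $\mu'$ has constant sign, \eqref{eq:moment} is also necessary for this conclusion.
\item[(iii)] For each $\nu\in\Z\setminus\{0\}$ there is a finite measure $\mu$ with $Q_0(r)=\nu$ for all $r>0$ such that, for $V=V_\mu$, some $g\in\cD(H^*)$ satisfies
\[
\limsup_{r\downarrow0}\ \|g^{(0)}(r)\|/|\log r|=+\infty .
\]
For $\mu=\nu\delta_0$, on the other hand, all profiles are $O(|\log r|)$.
\end{itemize}
In \emph{(i)} and \emph{(ii)}, $\xi=S_a\Gamma_ag$ for a linear bijection $S_a$ of $\fb_a$ preserving $[\cdot,\cdot]$, so that $\xi$ can be used as the boundary value in Theorem \ref{thm:struct}.
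\end{thm}

We now prove the first two theorems from Propositions \ref{prop:hom} and \ref{prop:adj}.

\begin{proof}[Proof of Theorem \ref{thm:struct}]
(i) Suppose first that $g$ has compact support. Integration by parts outside the balls of radius $r$ around the points of $\cF$ produces the boundary term $\sum_a[g^{(a)}(r),h^{(a)}(r)]$. By \eqref{eq:wr}, $\omega(g,h)=\sum_a[\Gamma_ag,\Gamma_ah]$.

For general $g\in\cD(H^*)$ and $\varphi\in C_0^\infty(\R^3)$ one has $\widetilde H(\varphi g)=\varphi\widetilde Hg-\ii(\bm\alpha\cdot\bm\nabla\varphi)g$. Hence $\varphi g\in\cD(H^*)$, and $\chi_Rg\to g$ in the graph norm. Furthermore,
\begin{equation}\label{eq:mult}
\Gamma_a(\varphi g)=\varphi(a)\Gamma_ag .
\end{equation}
Indeed, by \eqref{eq:wr} the pairing of the difference of the two sides with $\eta\in\fb_a$ is the limit of a quantity bounded by $Cr\|g^{(a)}(r)\|\,\|\Phi_a(r)\eta\|$. This limit is zero, because the product of the two norms is integrable in $r$. Applying the compactly supported case to $\chi_Rg$ gives \eqref{eq:green}. Finally, $\cD(\overline H)$ consists of those $g$ with $\omega(g,\cdot)=0$. By \eqref{eq:green}, and by testing with $h=\Psi_a\eta$, this is equivalent to $\Gamma g=0$.

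(ii) By von Neumann's decomposition of $\cD(H^*)$, the deficiency indices are the maximal dimensions of the subspaces on which $\ii\omega$ is positive, respectively negative, definite. The Hermitian involution $\ii J$ anticommutes with $\Lambda$, so its eigenvalues $\pm1$ both have multiplicity $4k$ in $\fh_k$. Hence $\ii[\cdot,\cdot]$ has $2k_a(k_a+1)$ positive and as many negative squares on $\fb_a$. Now \eqref{eq:green} gives \eqref{eq:index} if $\cA$ is finite. Otherwise the spinors $\Psi_a\xi$ show that both indices are infinite.

(iii) A restriction of $H^*$ is a self-adjoint extension of $H$ if and only if its domain equals its own $\omega$-orthogonal complement. By (i), these domains are the inverse images of the Lagrangian subspaces. In finite dimension the latter are the graphs of the unitary maps between the two eigenspaces of $\ii J$.

(iv) The stated conditions define a symmetric operator by \eqref{eq:green}. If $h$ is in the domain of its adjoint, testing with $\Psi_a\xi$, $\xi\in\fm_a$, gives $\Gamma_ah\in\fm_a$. So the operator is self-adjoint. Conversely, let the domain $\cD$ of a self-adjoint extension be stable under $C_0^\infty(\R^3)$. By \eqref{eq:green} and \eqref{eq:mult}, $[\cdot,\cdot]$ vanishes on each $\Gamma_a\cD$, which therefore lies in a Lagrangian subspace $\fm_a$. The extension is then contained in, and hence equal to, the one defined by these $\fm_a$.
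\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bc}]
Since $\nu_a^2\geqslant k_a^2-\frac14$, we have $k<|\nu_a|$, and so $|w_{a,k}|=1$, for all $k<k_a$. In case (i) this also holds for $k=k_a$. In case (ii), $w_{a,m}\to0$ and $\se_a=O(w_{a,m})$, because either $\se_a=w_{a,m}$ or $\gamma_m(\nu_a)<\frac12$. The relations follow by inserting \eqref{eq:w} into \eqref{eq:exp}. They determine the components because the spaces $\fh_{a,k}^\pm$ are linearly independent.
\end{proof}

\begin{rem}
Suppose that $Q_0(r)=\frac{\sqrt3}2+c/|\log r|$ for small $r$, and that all other atoms have $|\nu_a|<\frac{\sqrt3}2$. The integrand of $I_{0,1}$ is then $\asymp r^{-1}|\log r|^{-2\sqrt3c}$ near zero. Thus $H$ is essentially self-adjoint for $c\leqslant\frac1{2\sqrt3}$ and has indices $(4,4)$ for $c>\frac1{2\sqrt3}$. It makes no difference whether the additional charge is spread over spheres or concentrated on a segment.
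\end{rem}

\section{Reduction to a cylinder}\label{sec:cyl}

Fix a point of $\cF$, take it as the origin, and drop the index $a$ from $\nu$, $Q$, $\rho$, $w_k$, and $\fh_k^\pm$. Write $A:=A(\nu)$ and $\gamma_k:=\gamma_k(\nu)$. Put $|x|=r=e^{-t}$ and $u(t):=g^{(0)}(e^{-t})$. Then $f(t):=r^2J(\widetilde Hg)(r\,\cdot\,)$ is given by
\begin{equation}\label{eq:cyl}
f=\big(\partial_t+A(Q(e^{-t}))+J\mathsf W\big)u,\qquad \mathsf W(x):=|x|V(x)-Q(|x|)+|x|\beta,
\end{equation}
and
\begin{equation}\label{eq:norms}
\|g\|^2=\int\|u(t)\|^2e^{-t}\,\ud t,\qquad\|\widetilde Hg\|^2=\int\|f(t)\|^2e^{t}\,\ud t .
\end{equation}
For $s\in\{0,1\}$ and $j\in\Z$, let $\|u\|_{s,j}$ be the $H^s$-norm on the slab $Z_j:=[j,j+1]\times\mathbb S^2$. Then
\[
\sup_{j\leqslant t\leqslant j+1}\|u(t)\|\lesssim\|u\|_{1,j}\asymp\|\partial_tu\|_{0,j}+\|\Lambda u\|_{0,j}.
\]
The next lemma is the summability property announced in the Introduction.

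\begin{lem}\label{lem:newton}
For $j\geqslant0$ one has $\|\mathsf Wu\|_{0,j}\leqslant\varepsilon_j\|u\|_{1,j}$, where
\[
\varepsilon_j:=Ce^{-j}+C\int_{0<|y|<2}\min\big\{e^j|y|,\,(e^j|y|)^{-1}\big\}\,\ud|\mu|(y).
\]
In particular, $\sum_{j\geqslant0}\varepsilon_j<\infty$.
\end{lem}

\begin{proof}
For $|x|\leqslant1$,
\[
\mathsf W(x)=\int_{0<|y|<2}\kappa_y(x)\,\ud\mu(y)+O(|x|),\qquad\kappa_y(x):=\frac{|x|}{|x-y|}-\mathbf 1_{\{|y|\leqslant|x|\}}.
\]
By Minkowski's inequality it suffices to prove
\begin{equation}\label{eq:kappa}
\|\kappa_yu\|_{0,j}\lesssim\min\{e^j|y|,(e^j|y|)^{-1}\}\,\|u\|_{1,j}\qquad\text{for all }y\neq0 .
\end{equation}
The kernel is invariant under joint dilations of $x$ and $y$, so we may take $j=0$, that is, $e^{-1}\leqslant|x|\leqslant1$. If $|y|\leqslant(2e)^{-1}$, then $|\kappa_y(x)|\leqslant|y|/|x-y|\lesssim|y|$. If $|y|\geqslant2$, then $|\kappa_y(x)|\leqslant2/|y|$. For the remaining $y$ use $|\kappa_y(x)|\leqslant1+|x-y|^{-1}$, extend $u$ from the shell to $H^1(\R^3)$, and apply Hardy's inequality centred at $y$. This proves \eqref{eq:kappa}. The last claim holds because the sum over $j$ of the minimum in \eqref{eq:kappa} is bounded uniformly in $y$.
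\end{proof}

Let $X^s_\sigma:=e^{\sigma t}H^s(\R\times\mathbb S^2,\C^4)$. Call $\sigma\in\R$ \emph{admissible} if $|\sigma|\neq\re\gamma_k$ for all $k\geqslant1$. Let $m\geqslant0$ be the largest integer with $m^2\leqslant\nu^2+\frac14$, and fix $\theta\in(\frac12,\gamma_{m+1})$. We set
\[
\fl:=\fh_1\oplus\dots\oplus\fh_m,\qquad\mathcal X:=e^{\theta|t|}H^1(\R\times\mathbb S^2,\C^4),
\]
and denote by $P$ the orthogonal projection onto $\fl$. Thus $X^1_\sigma\subset\mathcal X$ for $|\sigma|\leqslant\theta$. Note that $k_a=m$, except possibly at a threshold atom, where $\gamma_m=\frac12$ and $k_a\in\{m-1,m\}$.

\begin{lem}\label{lem:const}
For admissible $\sigma$, the operator $\partial_t+A:X^1_\sigma\to X^0_\sigma$ has a bounded inverse $G_\sigma$. The solutions of $(\partial_t+A)u=0$ in $\mathcal X$ are the functions $e^{-tA}\xi$ with $\xi\in\fl$.
\end{lem}

\begin{proof}
After conjugation by $e^{\sigma t}$ and a Fourier transform, one has to invert $z+A$ for $z=\sigma+\ii\tau$. On $\fh_k$ the inverse is $(A-z)/(\gamma_k^2-z^2)$. Admissibility gives $|\gamma_k\pm z|\gtrsim k+|\tau|$, so the norm of the inverse is $\lesssim(k+|\tau|)^{-1}$. This proves the first claim. For $k>m$, the $\fh_k$-component of a homogeneous solution is a combination of $e^{\pm\gamma_kt}$ with $\gamma_k>\theta$, so it vanishes if the solution is in $\mathcal X$. On $\fl$ one has $e^{-tA}=O(e^{|t|/2})$.
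\end{proof}

On the generalised eigenspace of $A$ with eigenvalue $\zeta$, the inverse is explicitly
\begin{equation}\label{eq:G}
G_\sigma f(t)=\begin{cases}\phantom{-}\int_{-\infty}^te^{-(t-s)A}f(s)\,\ud s&\text{if }\re\zeta>-\sigma,\\[2pt]
-\int_t^{+\infty}e^{-(t-s)A}f(s)\,\ud s&\text{if }\re\zeta<-\sigma.\end{cases}
\end{equation}
On $\fl^\perp$ this formula is the same for all $|\sigma|\leqslant\theta$.

We now switch off the perturbation away from the atom. For integers $T\geqslant T_0\geqslant0$, let $q(t):=Q(e^{-t})$ if $t\geqslant T_0$ and $q(t):=\nu$ otherwise. Define
\[
W:=\mathbf 1_{\{t\geqslant T\}}J\mathsf W,\qquad\cL_0:=\partial_t+A(q(t)),\qquad\cL:=\cL_0+W=:\partial_t+A+N .
\]
For $t\geqslant T$, equation \eqref{eq:cyl} reads $f=\cL u$. We set $\rho:=e^{-T}$.

By Lemma \ref{lem:newton}, the norms of $(q-\nu)J$ and of $N$ from $X^1_\sigma$ to $X^0_\sigma$ tend to zero as $T_0\to\infty$, uniformly in $T$. Fix $T_0$ so large that $2e^{-T_0}<\operatorname{dist}(0,\cF\setminus\{0\})$ and the following two properties hold.
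\begin{itemize}
\item[(P1)] For every admissible $\sigma\in\{\pm\theta,\pm\frac14,-\frac12\}$ and every $T\geqslant T_0$, these norms are less than $(2\|G_\sigma\|)^{-1}$. Hence $\cL_0,\cL:X^1_\sigma\to X^0_\sigma$ have bounded inverses $\cL_{0,\sigma}^{-1}$ and $\cL^{-1}_\sigma$, given by Neumann series.
\item[(P2)] If $\nu\notin\Z$, then $q$ takes values in a compact interval without integers, on which $\re\gamma_k(\cdot)\leqslant\theta'$ for all $k\leqslant m$ and some $\theta'<\theta$.
\end{itemize}
The value of $T$ is fixed in Lemma \ref{lem:lev} if $\nu\notin\Z$ and $m\geqslant1$. Otherwise we take $T=T_0$.

Since $JA$ and $JN$ are symmetric, for $u,v\in H^1_{\rm loc}$ one has
\begin{equation}\label{eq:flux}
\frac{\ud}{\ud t}[u,v]=[\cL u,v]+[u,\cL v],
\end{equation}
and the same identity holds with $\partial_t+A$ in place of $\cL$.

\section{Local solutions of $\widetilde Hg=0$}\label{sec:hom}

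In this Section we describe $\cN:=\{u\in\mathcal X:\cL u=0\}$ and prove Proposition \ref{prop:hom}. We first observe that
\begin{equation}\label{eq:dim}
\dim\cN\leqslant\dim\fl .
\end{equation}
Indeed, if $u\in\cN$, then $Nu\in X_\theta^0$, because $N$ vanishes for $t<0$. By Lemma \ref{lem:const}, $u+G_\theta Nu=e^{-tA}\xi$ for some $\xi\in\fl$. If $\xi=0$, then $u\in X^1_\theta$, and $u=0$ by (P1). So $u\mapsto\xi$ is injective.

In the variable $t$, the functions in \eqref{eq:w} are $w_k(t)=\exp(-\int_T^t\gamma_k(q(s))\,\ud s)$. For $\nu\notin\Z$ they have, by (P2), the properties stated after \eqref{eq:w}.

\begin{lem}\label{lem:lev}
Let $\nu\notin\Z$ and $m\geqslant1$. If $T$ is large enough, the following holds for each of the weights $p=|w_k|^{\pm1}$, $k\leqslant m$.
\begin{itemize}
\item[(i)] For $\xi\in\fh_k^\pm$ there is $u_\xi\in\cN$, linear in $\xi$, with $u_\xi(t)=w_k(t)^{\pm1}(\xi+o(1))$ and $\|u_\xi\|_{1,j}=O(p(j))$ as $t,j\to+\infty$.
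\item[(ii)] If $f$ vanishes for $t<T$ and $\sum_j\|f\|_{0,j}/p(j)<\infty$, there is $v\in\mathcal X$ with $\cL v=f$ and $\|v\|_{1,j}=o(p(j))$ as $j\to+\infty$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: the radial equation.} We use Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL} in the following form. Let $M(t)$ be a smooth $2\times2$ matrix with $M'$ integrable at $+\infty$, whose limit has distinct eigenvalues with eigenvectors $\xi_\pm$. Suppose that the corresponding eigenvalues $\zeta_\pm(t)$ of $M(t)$ are such that $\re(\zeta_+-\zeta_-)$ does not change sign. Then, for integrable $R$, the system $y'=(M+R)y$ has solutions $\exp(\int^t\zeta_\pm)(\xi_\pm+o(1))$.

The function $q$ has bounded variation. Its convolution $\tilde q$ with a fixed non-negative mollifier therefore satisfies $\tilde q'\in L^1$ and $q-\tilde q\in L^1$. By (P2), also $\gamma_k(q)-\gamma_k(\tilde q)\in L^1$. We apply the theorem to each block \eqref{eq:block} in $\fl$, with $M=-A(\tilde q)$. This gives a fundamental matrix $Y(t)$ of $\cL_0y=0$ on $\fl$, defined for all real $t$, such that
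\[
Y(t)=(1+o(1))D(t)\quad\text{as }t\to+\infty,\qquad D(t):=w_k(t)^{\pm1}\text{ on }\fh_k^\pm .
\]
The matrix $Y(t)D(t)^{-1}$ and its inverse are bounded on $[T_0,+\infty)$. They do not depend on $T$, which only enters the normalisation of $w_k$.

\emph{Step 2: a right inverse of $\cL_0$.} Given $p$, let $\Pi$ be the projection of $\fl$ onto the sum of those $\fh_l^\pm$ for which $|w_l|^{\pm1}/p\to0$, along the others. By (P2), these quotients decrease at least at a fixed exponential rate, and the other quotients are non-decreasing. Hence there is $\delta\in(0,\theta-\theta')$ such that, for $t,s\geqslant T_0$,
\begin{equation}\label{eq:dich}
\begin{aligned}
\|Y(t)\Pi Y(s)^{-1}\|&\lesssim e^{-\delta(t-s)}\,p(t)/p(s)&&(t\geqslant s),\\
\|Y(t)(1-\Pi)Y(s)^{-1}\|&\lesssim p(t)/p(s)&&(t\leqslant s).
\end{aligned}
\end{equation}
A function $f$ as in (ii) belongs to $X^0_\theta$. Define
\begin{multline*}
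Kf(t):=\int_{-\infty}^tY(t)\Pi Y(s)^{-1}Pf(s)\,\ud s-\int_t^{+\infty}Y(t)(1-\Pi)Y(s)^{-1}Pf(s)\,\ud s\\
+\big(\cL_{0,\theta}^{-1}(1-P)f\big)(t).
\end{multline*}
Since $\cL_0$ commutes with $P$, we have $\cL_0Kf=f$.

By \eqref{eq:G}, the Neumann series for $\cL_{0,\theta}^{-1}$ and $\cL_{0,-\theta}^{-1}$ agree term by term on $(1-P)\mathbf 1_{Z_j}f$. The two weighted bounds together give
\[
\|\cL_{0,\theta}^{-1}(1-P)\mathbf 1_{Z_j}f\|_{1,i}\lesssim e^{-\theta|i-j|}\|f\|_{0,j}.
\]
Also, $p(j)/p(i)\leqslant e^{\theta'|i-j|}$. The finite-dimensional part $PKf$ is estimated by \eqref{eq:dich}, and its derivative by the equation. Altogether, for $i\geqslant T$,
\begin{equation}\label{eq:K}
\frac{\|Kf\|_{1,i}}{p(i)}\leqslant C\sum_{j\geqslant T}\min\{1,e^{-\delta(i-j)}\}\,\frac{\|f\|_{0,j}}{p(j)},
\end{equation}
with $C$ independent of $T$. By dominated convergence, $\|Kf\|_{1,i}=o(p(i))$. Moreover $Kf\in\mathcal X$, since $(1-P)Kf\in X^1_\theta$ and $PKf$ solves $(\partial_t+A)y=0$ for $t<T_0$.

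\emph{Step 3: the non-radial part.} By Lemma \ref{lem:newton} we can fix $T$ such that $C\sum_{j\geqslant T}\varepsilon_j\leqslant\frac12$ for each of the finitely many weights $p$. Then \eqref{eq:K} shows that $KW$ is a contraction on the space of $H^1_{\rm loc}$-functions on $[T,+\infty)\times\mathbb S^2$ with finite norm $\sup_{j\geqslant T}\|u\|_{1,j}/p(j)$. In this space we solve
\[
u=u_0-KWu,\qquad\text{with }u_0=Y\xi\ \text{ or }\ u_0=Kf .
\]
The right-hand side extends $u$ to an element of $\mathcal X$. It satisfies $\cL u=\cL_0u_0$ and $\|u-u_0\|_{1,j}=o(p(j))$. The two choices of $u_0$ give (i) and (ii).
\end{proof}

\begin{lem}\label{lem:Phi}
There is a linear bijection $\Phi:\fl\to\cN$ with $[\Phi(t)\xi,\Phi(t)\eta]=[\xi,\eta]$ for all $t$. If $\nu\in\Z$, then $\|\Phi\xi\|_{1,j}=O(e^{j/4})$ as $j\to+\infty$. If $\nu\notin\Z$ and $\xi\in\fh_k^\pm$, then $\Phi\xi$ has the asymptotics and the bound of Lemma \ref{lem:lev}(i).
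\end{lem}

\begin{proof}
A map that preserves the non-degenerate form on $\fl$ is injective, hence onto $\cN$ by \eqref{eq:dim}. So it suffices to construct such a map, and we may assume $m\geqslant1$. By \eqref{eq:flux}, the pairing of two elements of $\cN$ does not depend on $t$.

If $\nu\in\Z$, then $\frac14$ is admissible and $e^{-tA}=O(1+|t|)$ on $\fl$. Set
\begin{equation}\label{eq:integer}
\Phi\xi:=e^{-tA}\xi-\cL_{1/4}^{-1}Ne^{-tA}\xi\in\cN .
\end{equation}
The second term is in $X^1_{1/4}$. This gives the stated bound. It also gives, on letting $t\to-\infty$, the identity $[\Phi\xi,\Phi\eta]=[e^{-tA}\xi,e^{-tA}\eta]=[\xi,\eta]$.

If $\nu\notin\Z$, extend $\xi\mapsto u_\xi$ linearly to $\fl$, and consider the skew-Hermitian form
\[
d(\xi,\eta):=[u_\xi,u_\eta]-[\xi,\eta].
\]
Since $[A\xi,\eta]=-[\xi,A\eta]$, two eigenvectors of $A$ with eigenvalues $\zeta,\zeta'$ pair to zero unless $\overline\zeta+\zeta'=0$. In the latter case the two scalar factors in Lemma \ref{lem:lev}(i) cancel in the pairing. Letting $t\to+\infty$, we find $d(\xi,\eta)=0$ whenever the product of these factors is bounded. If $\gamma_m$ is imaginary this covers all cases, and we put $\Phi\xi:=u_\xi$.

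If $\gamma_m>0$, let $\pi$ be the spectral projection of $A|_\fl$ onto $\fh_m^-$. We have shown that $d$ vanishes if one argument is in $\fh_m^+$, or if both are in $\ker\pi$. The form $[\cdot,\cdot]$ puts $\fh_m^+$ and $\fh_m^-$ in duality, so there is a linear $X:\fl\to\fh_m^+$ with
\[
[X\xi,\eta]=-d(\xi-\tfrac12\pi\xi,\pi\eta)\qquad(\xi,\eta\in\fl).
\]
Then $[X\xi,\eta]+[\xi,X\eta]=-d(\xi,\pi\eta)-d(\pi\xi,\eta)+d(\pi\xi,\pi\eta)=-d(\xi,\eta)$. Hence $\Phi\xi:=u_{\xi+X\xi}$ preserves the form. The asymptotics are unchanged, because $X=0$ on $\fh_m^+$ and $u_{X\xi}=O(w_m)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hom}]
Let $\Phi_a(r)$ be the restriction of $\Phi(-\log r)$ to $\fb_a\subset\fl$. Only square integrability remains to be checked. By \eqref{eq:norms}, it follows from the bound $O(e^{t/4})$ if $\nu\in\Z$. Otherwise it follows from $\int_0^\rho|w_{a,k}(r)|^{-2}\ud r<\infty$ for $k\leqslant k_a$, which is \eqref{eq:I}.
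\end{proof}

\section{Adjoint $H^*$ and closure $\overline H$}\label{sec:adj}

For any finite measure $\mu_1$, the inequalities of Hardy and Minkowski give
\begin{equation}\label{eq:hardy}
\|V_{\mu_1}g\|\leqslant2|\mu_1|(\R^3)\,\|\nabla g\|.
\end{equation}
Thus every compactly supported $H^1$-spinor belongs to $\cD(\overline H)$. Since points have zero $H^1$-capacity, $C_0^\infty(\R^3\setminus\cF,\C^4)$ is a core for $\overline H$. Consequently, the condition $\widetilde Hg\in L^2$ that defines $\cD(H^*)$ need only be checked on $\R^3\setminus\cF$.

\begin{proof}[Proof of Proposition \ref{prop:adj}]
The last observation gives $\Psi_a\xi\in\cD(H^*)$.

Let $g\in\cD(H^*)$. A point outside $\cF$ lies in an open ball $O$ with $|\mu|(O)<\frac12$. Let $\mu_1$ be the restriction of $\mu$ to $O$. By \eqref{eq:hardy} and the Kato-Rellich theorem, $H_0+V_{\mu_1}$ is essentially self-adjoint on $C_0^\infty$, with closure defined on $H^1$. For $\varphi\in C_0^\infty(O)$, the spinor $\varphi g$ is in the domain of its adjoint, because $V-V_{\mu_1}$ is bounded on the support of $\varphi$. Hence $g\in H^1_{\rm loc}(\R^3\setminus\cF)$.

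Now fix $a=0\in\cF$. After multiplication by a cut-off we may assume that $g$ is supported in $|x|<\rho$. By \eqref{eq:norms}, $u\in X^0_{1/2}$ and $f=\cL u\in X^0_{-1/2}$, and both vanish for $t<T$. Let $\vartheta$ be smooth, equal to $1$ for $t\leqslant0$ and to $0$ for $t\geqslant1$. Then $\vartheta(t-n)u\in X^1_\theta$, and
\[
\cL\big(\vartheta(t-n)u\big)=\vartheta(t-n)f+\vartheta'(t-n)u
\]
is bounded in $X^0_\theta$ uniformly in $n$. By (P1), $u\in X^1_\theta\subset\mathcal X$. Therefore, for any solution $v\in\mathcal X$ of $\cL v=f$, Lemma \ref{lem:Phi} gives
\begin{equation}\label{eq:split}
u=\Phi\xi+v\qquad\text{for some }\xi\in\fl .
\end{equation}
We choose $v$ according to the three cases in the definition of $\se_a$.

\emph{No threshold.} Here $\fb_a=\fl$ and $-\frac12$ is admissible. Take $v=\cL_{-1/2}^{-1}f\in X^1_{-1/2}$. Then $\|v(t)\|=o(e^{-t/2})$.

\emph{Threshold, $k_a=m$.} Again $\fb_a=\fl$. By \eqref{eq:I},
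\[
\sum_{j\geqslant T}\frac{\|f\|_{0,j}}{w_m(j)}\lesssim\|f\|_{X^0_{-1/2}}\Big(\sum_{j\geqslant T}e^{-j}w_m(j)^{-2}\Big)^{1/2}<\infty .
\]
Lemma \ref{lem:lev}(ii) provides $v$ with $\|v(t)\|=o(w_m(t))$.

\emph{Threshold, $k_a=m-1$.} Take $v=\cL_{-1/4}^{-1}f$, so that $\|v(t)\|=o(e^{-t/4})$. If $\xi$ had a non-zero component in $\fh_m^-$, then $\|u(t)\|\asymp w_m(t)^{-1}$ for large $t$. Since $I_{a,m}=\infty$, this contradicts $g\in L^2$. The component in $\fh_m^+$ contributes $O(w_m)=o(e^{-t/4})$ and can be included in the remainder. What is left of $\xi$ lies in $\fb_a$.

This proves that an expansion \eqref{eq:exp} exists. In all three cases $\se_a(r)\|\Phi_a(r)\|$ is bounded as $r\downarrow0$, by Lemma \ref{lem:Phi}. The remainders therefore do not contribute to the limit in \eqref{eq:wr}, and \eqref{eq:wr} follows from Proposition \ref{prop:hom}(ii). In particular, $[\Gamma_ag,\eta]=\lim_{r\downarrow0}[g^{(a)}(r),\Phi_a(r)\eta]$ for all $\eta\in\fb_a$, which shows that $\Gamma_ag$ is unique.
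\end{proof}

If $\mu$ is finite and $V=V_\mu$, the Kato-Rellich argument above also applies to the restriction of $\mu$ to $|y|>R/2$. It shows that, for all large $R$,
\begin{equation}\label{eq:infty}
(1-\chi_R)\,\cD(H^*)\subset H^1(\R^3,\C^4).
\end{equation}
We can also decide when the closure has the regularity of the free operator. For a point nucleus of weight $\frac{\sqrt3}2$ the loss of regularity is known \cite{ELS19}.

\begin{prop}
One has $\cD(\overline H)\subset H^1_{\rm loc}(\R^3)$ if and only if there is no threshold atom. In this case, if $\mu$ is finite and $V=V_\mu$, then $\cD(\overline H)=H^1(\R^3,\C^4)$.
\end{prop}

\begin{proof}
If $a\in\cF$ is not a threshold atom and $\Gamma_ag=0$, then $u=v\in X^1_{-1/2}$ in \eqref{eq:split}, which means that $g$ is in $H^1$ near $a$. With \eqref{eq:hardy} and \eqref{eq:infty} this proves the positive statements.

Let $0$ be a threshold atom and suppose that $\cD(\overline H)\subset H^1_{\rm loc}$. The closed graph theorem and Hardy's inequality give $\||x|^{-1}g\|\lesssim\|Hg\|+\|g\|$ for smooth $g$ supported in $|x|<\rho$. Take $u=\varphi((t-s)/\ell)\,e^{-t/2}\xi$, with $0\neq\varphi\in C_0^\infty(\R)$ and $0\neq\xi\in\fh_m^+$. The left-hand side is $\asymp\ell^{1/2}$. As $s\to+\infty$ the contribution of $N$ vanishes, and the right-hand side tends to a quantity $\asymp\ell^{-1/2}$. This is impossible for large $\ell$.
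\end{proof}

\section{Distinguished extension, resolvents, and spectral gap}\label{sec:res}

Once the boundary values are available, parts (ii) and (iii) below follow the Kre\u{\i}n-Vi\v{s}ik-Birman-Grubb scheme \cite[Chapter 13]{Gr}, as in \cite{GM}.

\begin{proof}[Proof of Theorem \ref{thm:res}]
(i) Equip $\cD(H^*)$ with the graph norm. Its embedding in $H^1_{\rm loc}(\R^3\setminus\cF)$ is continuous by the closed graph theorem. By \eqref{eq:exp} and the uniform boundedness principle,
\[
\|g^{(a)}(r)\|\lesssim(1+\|\Phi_a(r)\|)(\|g\|+\|H^*g\|)\qquad(0<r\leqslant\rho_a/2).
\]
Since $\|\Phi_a(\cdot)\|$ is square integrable, Rellich's theorem shows that $\cD(H^*)$ embeds compactly in $L^2_{\rm loc}(\R^3)$. Next, if $h\in H^1$ is supported in $|x|\geqslant R$, then by \eqref{eq:hardy}
\begin{equation}\label{eq:tail}
\|Vh\|\leqslant\big(2R^{-1}|\mu|(\R^3)+2|\mu|(\{|y|>R/2\})\big)\|h\|_{H^1}.
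\end{equation}
Suppose that $(g_n)$ is a singular Weyl sequence of an extension at $z\in(-1,1)$. By local compactness, so is $h_n=(1-\chi_R)g_n$ for large $R$, and $h_n\in H^1$ by \eqref{eq:infty}. For large $R$ this is incompatible with \eqref{eq:tail} and $\|(H_0-z)h\|\geqslant(1-|z|)\|h\|_{H^1}$. If $z$ is real and $|z|\geqslant1$, a compactly supported Weyl sequence for $H_0$, translated to infinity, is a singular Weyl sequence for every extension by \eqref{eq:tail}.

(ii) and (iii). The map $g\mapsto g_0$ sends $\cD(H^*)$ onto $\fc$ and has kernel $\cD(H_{\fm_0})$. It is therefore bijective on $\ker(H^*-\lambda)$, and $g_{\rm sing}=Eg_0$. For $\eta\in\fc$ we have $\Gamma E\eta-\eta\in\fm_0$, so \eqref{eq:green} gives
\[
[\eta,g_1]=\omega(E\eta,g_{\rm reg})=-\langle E\eta,(H^*-\lambda)g\rangle .
\]
Thus $\hat g_1:=-P_\fc Jg_1=E^*(H^*-\lambda)g$, and
\[
\omega(g,h)=\omega(g_{\rm reg},h_{\rm sing})+\omega(g_{\rm sing},h_{\rm reg})=\langle\hat g_1,h_0\rangle-\langle g_0,\hat h_1\rangle .
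\]
By non-degeneracy, $P_\fc J$ is a bijection from $\fm_0$ onto $\fc$. Hence $g\mapsto(g_0,\hat g_1)$ maps onto $\fc\oplus\fc$, with kernel $\cD(\overline H)$. The Lagrangian subspaces of $\fc\oplus\fc$ for the last form are exactly the sets $\{(x,y):x\in\fs,\ P_\fs y=\Theta x\}$. This proves \eqref{eq:KVB}.

The equation $(H^\Theta-\lambda)g=h$ is now equivalent to
\[
g=(H_{\fm_0}-\lambda)^{-1}h+Eg_0,\qquad g_0\in\fs,\qquad\Theta g_0=P_\fs E^*h .
\]
This gives the invertibility criterion and the resolvent formula. Taking norms gives the estimate on the gap.

(iv) Here $k_a=1>|\nu_a|$ for every $a\in\cA$, and $\fh_{a,1}^+$ is Lagrangian in $\fb_a$. If $g\in\cD(H_D)\subset H^{1/2}$, then Kato's inequality $|x|^{-1}\leqslant\frac\pi2\sqrt{-\Delta}$ gives $\int_0^1\|g^{(a)}(r)\|^2\,\ud r/r<\infty$. By Theorem \ref{thm:bc}(ii), $\xi_1^-=0$. So $H_D\subset H_{\fm_0}$, and equality holds because both operators are self-adjoint. The two limits are the first and third relations of Theorem \ref{thm:bc}(ii), applied to $g_{\rm sing}$ and $g_{\rm reg}$.
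\end{proof}

\begin{rem}
If $\mu\leqslant0$ and $G:=|\mu|(\R^3)<1$, Ammari and Qiu \cite{AQ} prove that the lowest eigenvalue of $H_D$ in $(-1,1)$ is at least $\sqrt{1-G^2}$. In that case one can take $\lambda=0$ and use $\|H_D^{-1}\|\leqslant(1-G^2)^{-1/2}$ in the gap estimate.
\end{rem}

\section{Pure power laws and integer weights}\label{sec:sharp}

We return to the notation of Section \ref{sec:cyl}, with $a=0$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i) and (ii)]
Let $u$ and $f$ be as in the proof of Proposition \ref{prop:adj}, so that $(\partial_t+A)u=f-Nu$. By Lemma \ref{lem:newton},
\[
\|Nu\|_{0,j}\lesssim(e^{-j}+\eta_j)\|u\|_{1,j},\qquad\eta_j:=\int\min\{1,(e^j|y|)^{-1}\}\,\ud|\mu'|(y).
\]

In case (i), $\eta_j\lesssim e^{-j}$. By \eqref{eq:split} and Lemma \ref{lem:Phi}, $\|u\|_{1,j}=O(e^{\sigma j})$ for some $\sigma<\frac12$. Hence $f-Nu\in X^0_{-1/2}$, and Lemma \ref{lem:const} gives $u=e^{-tA}\xi+G_{-1/2}(f-Nu)$. This is the claim.

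In case (ii), since $0<2B<1$,
\begin{equation}\label{eq:equiv}
\sum_{j\geqslant0}e^{2Bj}\eta_j\asymp\int|y|^{-2B}\,\ud|\mu'|(y).
\end{equation}
If this is finite, then $q-\nu\in L^1$, so $w_m\asymp e^{-Bt}$ and $\|u\|_{1,j}=O(e^{Bj})$. Hence $\sum_je^{Bj}\|f-Nu\|_{0,j}<\infty$. Let $K$ be the operator in the proof of Lemma \ref{lem:lev}, constructed for $q\equiv\nu$ and $p=e^{-Bt}$. Then $K(f-Nu)=o(e^{-Bt})$, and $u-K(f-Nu)=e^{-tA}\xi$ by Lemma \ref{lem:const}.

In both cases the expansion and \eqref{eq:wr} give $[\xi(g),\xi(h)]=[\Gamma_ag,\Gamma_ah]$. So $S_a\eta:=\xi(\Psi_a\eta)$ preserves the form and is bijective. Taking $h=\Psi_a\eta$ then yields $\xi(g)=S_a\Gamma_ag$.

For the necessity in (ii), take a spinor with unbounded profile, such as $\Psi_a\eta$ with $0\neq\eta\in\fh_m^-$. If it has the stated expansion, then $\xi$ has a component $\xi^-\neq0$ in $\fh_m^-$. Put $z(t):=e^{Bt}\xi^-$. As $t\to+\infty$, $\|u-z\|$ stays bounded and $[z,u]$ converges. By \eqref{eq:flux}, for $t\geqslant T$,
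\[
\frac{\ud}{\ud t}[z,u]=[z,f-Nu]=[z,f]\pm\langle z,|x|V_{|\mu'|}u\rangle+O(e^{(2B-1)t}),
\]
where the sign is that of $\mu'$. The first and last terms are integrable. So the numbers
\[
s_j:=\re\int_j^{j+1}\langle z,|x|V_{|\mu'|}u\rangle\,\ud t
\]
have bounded partial sums. On $Z_j$ we have $|x|V_{|\mu'|}\gtrsim\eta_j$, because $|x-y|\leqslant|x|+|y|$. Also $\||x|V_{|\mu'|}z\|_{0,j}\lesssim\eta_je^{Bj}$, by \eqref{eq:kappa}. Writing $u=z+(u-z)$, we find $s_j\geqslant\eta_j(ce^{2Bj}-Ce^{Bj})$ with $c>0$. Thus \eqref{eq:equiv} is finite.
\end{proof}

For part (iii) we place weak neutral layers of charge at widely separated scales. Each layer multiplies the coefficient of $|\log r|$ by a large factor.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
Here $m=|\nu|$. The statement for $\nu\delta_0$ follows from (i), since $e^{-tA}=O(1+|t|)$ on $\fl$.

\emph{Step 1: slopes.} Let $P_m$ be the orthogonal projection onto $\fh_m$. On $\fh_m$ one has $A^2=0$, and $\ker A=A\fh_m$ is Lagrangian. Let $G:=G_{1/4}$, regarded as an operator on $X^0_{1/4}$. Let $\sw$ be real, smooth, and compactly supported on the cylinder, with $\|G\|\sup|\sw|\leqslant\frac12$. For $b\in\ker A$, the equation
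\begin{equation}\label{eq:LS}
u=b-GJ\sw u
\end{equation}
has a unique solution $u\in b+X^1_{1/4}$, and $(\partial_t+A+J\sw)u=0$. By \eqref{eq:G},
\[
u(t)=t\,\Sigma(\sw)b+O(1)\quad\text{as }t\to+\infty,\qquad\Sigma(\sw)b:=AP_m\int J\sw u\,\ud t\in\ker A .
\]
If $\Sigma(\sw)b=0$, then $P_m\int J\sw u\,\ud t\in\ker A$. Pairing with $b$ then gives $\int\langle b,\sw u\rangle\,\ud t=0$.

\emph{Step 2: one layer.} Fix a real $0\neq\varphi_0\in C_0^\infty(0,1)$. For $\ell\geqslant1$ let
\[
\varphi(t):=\prod_{k\leqslant m}(\gamma_k^2-\partial_t^2)\big[\varphi_0(\ell t)\big],\qquad\sw_*(t,\Omega):=\varphi(t)\,\Omega_3 .
\]
We claim that, for a suitable $\ell$, the map $\Sigma(\varepsilon\sw_*)$ is injective for all small $\varepsilon>0$. Since $\gamma_m=0$, we have $\int\varphi=0$. With $y:=\Omega_3b$, equation \eqref{eq:LS} therefore gives
\[
\int\langle b,\varepsilon\sw_*u\rangle\,\ud t=-\varepsilon^2F(b)+O(\varepsilon^3)\|b\|^2,\qquad F(b):=\int\langle\varphi y,G(\varphi Jy)\rangle\,\ud t .
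\]
The unitary Fourier transform of $G(\varphi Jy)$ is $\hat\varphi(\tau)(A-\ii\tau)(A^2+\tau^2)^{-1}Jy$. Indeed, on $\fl$ the factors $\gamma_k^2+\tau^2$ in $\hat\varphi$ cancel the poles and the inverse transform has compact support, while on $\fl^\perp$ formula \eqref{eq:G} is the same for $\sigma=\frac14$ and $\sigma=0$. As $|\hat\varphi|^2$ is even,
\[
F(b)=\int|\hat\varphi(\tau)|^2\,\langle y,(A^2+\tau^2)^{-1}AJy\rangle\,\ud\tau .
\]
Now $AJ=\Lambda J-\nu$, and $Ab=0$ implies $\Lambda Jb=-\nu b$. The operator $\Lambda J$ is a symmetric first-order differential operator on $\mathbb S^2$, so $2\Omega_3\Lambda J\Omega_3=\Omega_3^2\Lambda J+\Lambda J\Omega_3^2$. It follows that $\langle y,AJy\rangle=-2\nu\|y\|^2$. Since $y$ lies in a fixed finite sum of the spaces $\fh_k$, the integrand in $F(b)$ equals
\[
\ell^{-2}|\hat\varphi_0(\tau/\ell)|^2\Big(-2\nu\|y\|^2\tau^{4m-2}+O\big((1+|\tau|)^{4m-4}\big)\|b\|^2\Big).
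\]
Hence $F(b)=-c\,\nu\,\ell^{4m-3}\big(\|y\|^2+O(\ell^{-2})\|b\|^2\big)$ with $c>0$. On the finite-dimensional space $\ker A$ one has $\|y\|\gtrsim\|b\|$. Fixing $\ell$ large, we get $|F(b)|\gtrsim\|b\|^2$, and the claim follows from Step 1.

\emph{Step 3: infinitely many layers.} Fix $0\neq b\in\ker A$ and a small $\varepsilon>0$. We choose $t_1=0$ and $t_{n+1}\geqslant t_n+1$ inductively, and set
\[
\sw_n:=\sum_{i\leqslant n}2^{-i}\varepsilon\,\sw_*(\cdot-t_i).
\]
Let $u_n$ be the corresponding solution of \eqref{eq:LS}, and $b_n:=\Sigma(\sw_n)b$. By Step 2, $b_1\neq0$.

Suppose that $b_n\neq0$, and choose $\tau_n\geqslant n$ with $\|u_n(\tau_n)\|\geqslant\frac12\|b_n\|\tau_n$. Write $s=t_{n+1}$ and $\mathsf v=2^{-n-1}\varepsilon\sw_*$. Then
\[
d_n:=u_{n+1}-u_n=-(1+GJ\sw_{n+1})^{-1}GJ\,\mathsf v(\cdot-s)\,u_n,\qquad\|d_n\|_{X^1_{1/4}}=O(se^{-s/4}).
\]
Translate this identity by $s$, divide by $s$, and let $s\to+\infty$. Multiplication by $\sw_n(\cdot+s)$ tends strongly to zero on $X^0_{1/4}$, and $s^{-1}\mathsf v\,u_n(\cdot+s)\to\mathsf vb_n$. So on the support of $\mathsf v$, the function $s^{-1}u_{n+1}(\cdot+s)$ converges in $L^2$ to the solution of \eqref{eq:LS} with data $(\mathsf v,b_n)$. Since
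\[
b_{n+1}=b_n+AP_m\int J\big(\sw_nd_n+\mathsf v(\cdot-s)u_{n+1}\big)\,\ud t,
\]
we obtain $s^{-1}b_{n+1}\to\Sigma(\mathsf v)b_n\neq0$. We can therefore fix $s$ so large that
\[
\|b_{n+1}\|\geqslant n+1,\qquad\|d_n\|_{X^1_{1/4}}\leqslant2^{-n},\qquad\|d_n(\tau_i)\|\leqslant2^{-n}\quad(i\leqslant n).
\]
The limit $u:=\lim u_n\in b+X^1_{1/4}$ solves $(\partial_t+A+J\sw)u=0$ with $\sw:=\lim\sw_n$, and $\|u(\tau_n)\|/\tau_n\to\infty$.

Finally, let $V:=(\nu+\sw)/|x|$. Each function $\sw_*(\cdot-t_i)/|x|$ is smooth and compactly supported in $\R^3\setminus\{0\}$, so it is the Coulomb potential of a smooth density. This density is a radial function times $\Omega_3$, and by scaling its $L^1$-norm does not depend on $i$. Hence $V=V_\mu$ for a finite measure $\mu$ with $Q_0\equiv\nu$. The spinor with profile $u$ is square integrable near the origin and solves $(\widetilde H-\beta)g=0$ away from it. Its product with $\chi$ belongs to $\cD(H^*)$ and has the required growth.
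\end{proof}

\section{Concluding remarks}

For a spherically symmetric measure, \eqref{eq:I} is the criterion that Levinson's theorem and Weyl's alternative yield in each partial wave, and we claim no novelty in that case. The content of \eqref{eq:index} is that the same test is exact for every measure, even though at a threshold a logarithmic correction to the charge is enough to change the answer.

The proofs of Theorems \ref{thm:struct} and \ref{thm:bc} use only that the mass term is Hermitian and locally bounded. These theorems therefore remain true if one adds any locally bounded Hermitian matrix potential, for instance a magnetic one. That no condition at infinity is needed is a familiar feature of Dirac operators \cite{Ch}.

Two parts of the description are less explicit than the rest. At an atom of integer weight the boundary values are defined through the convergent series \eqref{eq:integer}. They reduce to coefficients of powers and logarithms under the hypothesis of Theorem \ref{thm:sharp}(i), which covers every finite system of point nuclei, but Theorem \ref{thm:sharp}(iii) rules out general asymptotics in terms of $Q_a$. Also, when there are infinitely many heavy atoms, we have not characterised the sequence space $\fb$ by growth conditions. Neither the index formula nor the list of local extensions in Theorem \ref{thm:struct}(iv) depends on such a characterisation.

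\end{document}
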